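\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}

\title{The optimal sub-packetization of MDS codes\\ with near-optimal repair by transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An MDS vector code stores a file in $n$ blocks of $\ell$ symbols each, so that any $k$ blocks determine the file. Let $r=n-k$. By the cut-set bound, repairing one block takes at least $(n-1)\ell/r$ symbols from the others. Guruswami and Rawat came within a factor $1+\eps$ of this bound, transferring only stored symbols, at the sub-packetization level $\ell=r^{\lceil t\rceil}$, where $t=\min\{1/\eps,n/r\}$.

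This paper gives new codes for this problem together with matching lower bounds. Whenever $r\ge2$ and $t$ exceeds an absolute constant, the least possible sub-packetization level is
\[
r\cdot\min\big\{r^{t},\ \eps^{-t}\log(n/r)\big\}^{\Theta(1)}.
\]
For every fixed small $\eps$ and all lengths $2r\le n\le\exp(r^{1/200})$, it is $\Theta(r\log(n/r))$. In particular, sub-packetization linear in $r$ suffices at every fixed rate. The codes are linear and are obtained by the probabilistic method over large fields. The lower bounds hold for nonlinear codes as well, over every alphabet.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A storage system built on a maximum distance separable (MDS) code spreads a file over $n$ nodes and survives the loss of any $r=n-k$ of them. Such a system must also replace single lost nodes cheaply. Suppose that every node holds $\ell$ symbols. Dimakis et al.~\cite{dimakis} showed that the other $n-1$ nodes must then supply at least
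\begin{equation}
\label{eq:cutset}
(n-1)\,\ell/r
\end{equation}
symbols to rebuild one node. This is the \emph{cut-set bound}. The number of symbols actually supplied is the \emph{repair bandwidth}, and $\ell$ is the \emph{sub-packetization level}. The repair is \emph{by transfer} if the supplied symbols are stored symbols, sent without any computation.

Meeting \eqref{eq:cutset} exactly by transfer requires $\ell$ to be about $r^{n/r}$~\cite{TWB,BVK}. Guruswami and Rawat~\cite{GR} showed that a loss of a factor $1+\eps$ in bandwidth brings this down to $r^{\lceil1/\eps\rceil}$. Their codes have $\ell=r$ at twice the cut-set bound, and each further step towards the bound costs another factor of $r$. The lower bound given in their paper is $\Omega(r)$. This paper determines where the truth lies between these two bounds.

\medskip
\noindent\textbf{Our contributions.} Throughout the paper we write
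\[
t=\min\{1/\eps,\ n/r\},\qquad \Lambda=\ln(en/r).
\]
\begin{itemize}
\item \textbf{Codes with sub-packetization linear in $r$.} For all $n$, $k$ and $\eps$, we obtain MDS codes that are repaired by transfer within a factor $1+\eps$ of \eqref{eq:cutset} and have $\ell\le(2/\eps)^{O(t)}r\Lambda^2$. If $\Lambda\le r^{1/200}$, the factor $\Lambda^2$ improves to $\Lambda$.
\item \textbf{Matching lower bounds.} Both a factor $\eps^{-\Omega(t)}$ and a factor $\Omega(\Lambda)$ are necessary, until they reach $r^{\Omega(t)}$. Hence the better of our codes and those of~\cite{GR} is optimal up to a constant factor in $\log(\ell/r)$, uniformly in $n$, $k$ and $\eps$, once $t$ exceeds a constant.
\item \textbf{The exact order for fixed $\eps$.} For fixed small $\eps$, rate at least $1/2$ and $\Lambda\le r^{1/200}$, the optimal sub-packetization level is $\Theta(r\Lambda)$.
\end{itemize}

\noindent\textbf{Organization.} Section~\ref{sec:background} fixes notation and reviews earlier work, and Section~\ref{sec:main} states the results. Section~\ref{sec:construction} builds codes from the lines of a projective space. Section~\ref{sec:sparse} saves a factor $\Lambda$ by using fewer lines. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conclusion} lists what remains open. Three auxiliary propositions are proved in the appendices.

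\section{Background and related work}
\label{sec:background}

\subsection{Preliminaries}

Let $\B$ be a finite alphabet with $|\B|\ge2$. Let $X=[n]\times[\ell]$ be the set of symbol positions, which we simply call symbols. Node $i$ \emph{owns} the symbols $X_i=\{i\}\times[\ell]$, and $X_E=\bigcup_{i\in E}X_i$. An \emph{MDS vector code} is a set of $|\B|^{k\ell}$ words in $\B^X$, each determined by its restriction to any $k$ nodes. When $\B$ is a field, an $r\ell\times n\ell$ parity-check matrix defines such a code if its columns in $X_E$ are independent for every $r$-set $E\subseteq[n]$.

We use the following Chernoff bounds for a sum $S$ with mean $\mu$, where $0\le a\le1$ and $b\ge\mu$:
\[
\Pr[S\le(1-a)\mu]\le e^{-a^2\mu/2},\qquad
\Pr[S\ge(1+a)\mu]\le e^{-a^2\mu/3},\qquad
\Pr[S\ge b]\le(e\mu/b)^b.
\]
They hold for independent summands in $[0,1]$, for samples drawn without replacement from numbers in $[0,1]$, and for sums of independent such samples~\cite{Hoeffding}. A function of $m$ independent variables, each of which affects it by at most $c$, deviates from its mean by $b$ or more with probability at most $2e^{-2b^2/(mc^2)}$~\cite{McDiarmid}. Finally, Kirszbraun's theorem~\cite{Kirszbraun} says that a Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same Lipschitz constant. All norms are Euclidean.

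\subsection{Earlier work on exact repair}

Codes that attain \eqref{eq:cutset} by transfer with $\ell=r^{\lceil n/r\rceil}$ are given in~\cite{SAK,YB}. If the helper nodes may compute, then $\ell=r$ suffices at rates up to about $1/2$~\cite{RSK}. The extensions of that construction to higher rates~\cite{DW,WML} have $\ell$ polynomial in $r$, of a degree that grows with $n/r$. Linear codes that attain \eqref{eq:cutset} need $\ell\ge\exp(\Omega(k/r))$~\cite{AG}.

The closest earlier work is~\cite{GR}. It has been extended to balanced downloads and to fewer helpers~\cite{RTGE,GLJ,RRT}, and to small fields~\cite{LLT,LLTH}. As far as we know, with $n-1$ helpers and large $t$, all of these constructions have $\ell=r^{\Omega(t)}$. Table~\ref{tab} gives a comparison. The trade-off among bandwidth, sub-packetization and field size is posed as Open Problem~9 in~\cite{survey}. The recent lower bounds in~\cite{LW,ZLH} concern linear repair over a fixed field. Ours concern repair by transfer and do not depend on the alphabet.

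\begin{table}[t]
\centering\small
\caption{MDS codes with small repair bandwidth and $n-1$ helpers.}
\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c}
\hline
Construction & Sub-packetization & Ratio to \eqref{eq:cutset} & By transfer & Range\\ \hline
Rashmi et al.~\cite{RSK} & $r$ & $1$ & No & $2k\le n+1$\\
Ye and Barg~\cite{YB} & $r^{\lceil n/r\rceil}$ & $1$ & Yes & all\\
Guruswami and Rawat~\cite{GR} & $r^{\lceil t\rceil}$ & $1+\eps$ & Yes & all\\
Section~\ref{sec:construction} & $(2/\eps)^{O(t)}r\Lambda^2$ & $1+\eps$ & Yes & all\\
Section~\ref{sec:sparse} & $(2/\eps)^{O(t)}r\Lambda$ & $1+\eps$ & Yes & $\Lambda\le r^{1/200}$\\ \hline
\end{tabular}
\end{table}

\medskip
\noindent\textbf{Sources of the techniques.} Our construction places the grid of parity checks from~\cite{SAK,GR} on each line of a geometry. Small codes on the blocks of a design, completed by global checks, appear in the layered codes of Tian et al.~\cite{Tian}. Spreading erasures evenly over small codes is the idea of Alon, Edmonds and Luby~\cite{AEL}, and mixing degrees at many scales is familiar from LT codes~\cite{Luby}. The lower bound adapts Razborov's random-function argument for submodular complexity measures~\cite{Razborov}. It also uses Moreau's proximal map~\cite{Moreau} and the interpolation proof of the Sudakov--Fernique inequality (see~\cite{Chatterjee}).

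\section{The sub-packetization level of near-optimal repair by transfer}
\label{sec:main}

\begin{definition}
An MDS vector code is \emph{$(1+\eps)$-repairable by transfer} if for every node $i$ there is a set $S_i\subseteq X\setminus X_i$ with $|S_i|\le(1+\eps)(n-1)\ell/r$ such that the values of a codeword on $S_i$ determine its values on $X_i$. We write $\ell^*=\ell^*(n,k,\eps)$ for the least $\ell$ for which such a code exists over some alphabet.
\end{definition}

In the terminology of~\cite{GR}, these are $(1+\eps,\ell,n-1)$-exact-repairable codes with repair-by-transfer schemes. Theorem~1 of~\cite{GR}, together with~\cite{SAK,YB} for the case $\lceil t\rceil=\lceil n/r\rceil$, gives linear codes over all sufficiently large fields showing that
\begin{equation}
\label{eq:GR}
\ell^*\le r^{\lceil t\rceil}.
\end{equation}
Our main results are the following.

\begin{theorem}
\label{thm:upper}
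There is an absolute constant $C$ with the following property. For all $1\le k<n$ and $0<\eps\le1$, over every sufficiently large finite field there is a linear MDS vector code that is $(1+\eps)$-repairable by transfer and has
\[
\ell\le(2/\eps)^{Ct}\,r\Lambda^2 .
\]
If $\Lambda\le r^{1/200}$, then one can take $\ell\le(2/\eps)^{Ct}\,r\Lambda$.
\end{theorem}

\begin{theorem}
\label{thm:lower}
There are absolute constants $c>0$ and $t_0\ge1/c$ such that, whenever $r\ge2$ and $t\ge t_0$,
\[
\text{\rm(a)}\quad \ell^*\ge r\cdot\min\{r,1/\eps\}^{ct}
\qquad\text{and}\qquad
\text{\rm(b)}\quad \ell^*\ge r\cdot\min\{r^{ct},c\Lambda\}.
\]
\end{theorem}

\begin{corollary}
\label{cor}
If $r\ge2$ and $t\ge t_0$, then, with absolute implied constants,
\[
\ln(\ell^*/r)=\Theta\big(\min\{t\ln r,\ t\ln(1/\eps)+\ln\Lambda\}\big).
\]
If $\eps\le1/t_0$ is fixed, $k\ge r$ and $\Lambda\le r^{1/200}$, then $\ell^*=\Theta_\eps(r\Lambda)$.
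\end{corollary}

\begin{proof}
The upper bounds are \eqref{eq:GR} and Theorem~\ref{thm:upper}. For the first lower bound, we are done if $\ell^*/r\ge r^{ct}$. Otherwise Theorem~\ref{thm:lower} gives both $\ell^*/r\ge\eps^{-ct}$ and $\ell^*/r\ge c\Lambda$, which suffices. The second lower bound follows from (b) when $n/r\ge t_0$. When $n/r<t_0$ we have $\Lambda=O(1)$. Since any $k$ nodes are independent, $|S_i|\ge k\ge n/2$, and so $\ell^*\ge r/4$.
\end{proof}

\section{Construction of MDS codes with sub-packetization $O_\eps(r\Lambda^2)$}
\label{sec:construction}

We only specify which entries of the parity-check matrix may be nonzero. The following standard argument supplies their values.

\begin{proposition}
\label{prop:pattern}
Consider a bipartite graph between a set $\Omega$ of rows and $X$. Suppose that
\begin{enumerate}
\item[(i)] each $X_i$ has a perfect matching with some set $R_i\subseteq\Omega$, and
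\item[(ii)] for every $r$-set $E$, all of $\Omega$ can be matched into $X_E$.
\end{enumerate}
Then over every field with more than $\binom nr+n$ elements there is a linear MDS vector code in which $X_i$ is determined by the neighbors of $R_i$ outside $X_i$.
\end{proposition}

\begin{proof}
By (ii), $|\Omega|\le r\ell$. Add $r\ell-|\Omega|$ rows adjacent to all of $X$. Put a separate indeterminate on each edge and zeros elsewhere. The $\binom nr$ maximal minors on the sets $X_E$ and the $n$ minors on $R_i\times X_i$ are nonzero multilinear polynomials, because their graphs have perfect matchings. Their product has degree at most $\binom nr+n$ in each variable, so some assignment makes all of them nonzero.
\end{proof}

The plan is to put a small repairable code on each of many lines. When $r$ nodes are erased, most lines see enough erased symbols to match all their rows. The rows of the other lines are matched to a few extra symbols, each adjacent to all the lines in a random flat. A flat has many more lines than points. Thus an extra symbol can serve many lines while being read in few repairs.

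\subsection{Code construction}

Let $q$ be a power of two with $C_0/\eps\le q\le2C_0/\eps$, where $C_0$ is a large absolute constant. All estimates below hold for large $q$, and ``with high probability'' refers to $q\to\infty$, uniformly in the other parameters. If $r<q$, then Theorem~\ref{thm:upper} follows from the codes behind \eqref{eq:GR}. We therefore assume $r\ge q$. Put $s=(q+1)q^3$ and $\delta=q^{-80}$. Let $P$ be a projective space over $\F_q$ with $N$ points, where
\[
\delta^{-3}r\Lambda\le N\le2q\,\delta^{-3}r\Lambda,
\qquad\text{and put}\qquad
w=\lceil(1+4/q)q^3N/r\rceil .
\]
Then $\binom nr\le e^{r\Lambda}\le e^{\delta^3N}$ and $\Lambda\le w\le(1+5/q)q^3N/r$.

The construction takes a set $\Lc$ of lines of $P$ and a random subset $\Bc\subseteq\Lc$, called a \emph{bundle}, with two properties.
\begin{itemize}
\item[(G1)] The number $D_v$ of lines of $\Lc$ through each point $v$ satisfies $D\le D_v\le\frac{s+2}{s+1}D$, for an integer $D\ge\max\{N/(4q\Lambda),\sqrt N\}$.
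\item[(G2)] $\Pr[\Bc=\Lc]\ge\Lambda/N$. Any given set of at most $w$ points is met by a line of $\Bc$ with probability at most $2w/N$.
\end{itemize}

\noindent\textbf{Placement.} Each point carries $q^3$ \emph{slots}, so each line carries $s$ slots. Each node has $w$ \emph{ports}. Split the nodes into $G\le4n/r$ groups of at most $r/2$ nodes. Independently for each group, place its ports in the slots by a uniformly random injection. Let $\kappa=\min\{q,G\}$, so that $\kappa=O(t)$. Give each group a \emph{class} in $[\kappa]$, using each class at most $\lceil G/\kappa\rceil$ times. A port has the class of its group.

\medskip
\noindent\textbf{Rows.} A \emph{layer} is a pair $(L,x)$, where $L\in\Lc$ and $x$ is a $\kappa$-tuple of slots on $L$. The set $\Omega$ consists of $s+2$ rows for each layer. A symbol is adjacent to a layer if it is adjacent to all rows of that layer.

\medskip
\noindent\textbf{Symbols.} Consider a port of class $c$ in a slot $u$ at a point $v$. Its \emph{home layers} are the $D_vs^{\kappa-1}$ layers $(L,x)$ with $x_c=u$. The port contributes two kinds of symbols to its node.
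\begin{itemize}
\item \textbf{Native symbols.} There is one for each layer $(L,x)$ with $v\in L$. It is adjacent to $(L,x)$, its \emph{target}. It is also adjacent to the layer obtained by replacing $x_c$ with $u$, its \emph{home}.
\item \textbf{Extra symbols.} Each home layer is the home of one or two extra symbols. An extra symbol draws its own independent copy of $\Bc$. It is adjacent to its home and to all layers on the lines of this bundle.
\end{itemize}
By (G1), the numbers of extra symbols can be chosen so that every port has exactly $(s+2)Ds^{\kappa-1}$ symbols. Therefore
\begin{equation}
\label{eq:ell}
\ell=w(s+2)Ds^{\kappa-1}\le(2/\eps)^{O(t)}\Lambda D .
\end{equation}
We also have $D_vs^\kappa\le\ell/w$ for every $v$, and $\ell\ge qr$.

\subsection{Exact repair of a code block}

The ports of node $i$ have the same class and distinct slots, so their sets of home layers are disjoint. Each of these layers is the home of at most $s+2$ symbols of $X_i$. Matching every symbol to a row of its home gives the set $R_i$ required by Proposition~\ref{prop:pattern}(i).

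For a point $v$, consider the $qD_v$ other points on lines of $\Lc$ through $v$. The expected number of ports there is $nwqD_v/N\ge q^4\sqrt N$. By Chernoff, with high probability this number is at most $(q+1)nwD_v/N$ for every $v$. Now fix a port $\pi$ of $i$ at a point $v$. We count the symbols of other nodes whose target or home is a home layer of $\pi$.
\begin{enumerate}
\item At most $q^3G$ ports sit at $v$. So the number of native symbols with such a target is at most
\[
s^{\kappa-1}D_v\Big(\frac{(q+1)nw}{N}+q^3G\Big)\le\frac\ell w\Big(\big(1+\tfrac5q\big)\frac nr+\frac Gq\Big).
\]
\item Suppose that a native symbol has such a home but not such a target. Then its port has the same class and slot as $\pi$. There are at most $\lceil G/\kappa\rceil-1\le G/q$ such ports, each with $\ell/w$ symbols.
\item A layer is a home layer of at most one port from each group. So at most $2GD_vs^{\kappa-1}\le(\ell/w)G/q$ extra symbols have such a home.
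\end{enumerate}
Over the $w$ ports of $i$, these add up to at most $(1+17/q)n\ell/r$ symbols.

It remains to count the extra symbols that reach $R_i$ through their bundles. There are at most $2n\ell/s$ extra symbols in all. By (G2), the expected number that reach $R_i$ in this way is at most $4n\ell w/(sN)\le8n\ell/(qr)$. The number exceeds $16n\ell/(qr)$ with probability at most $e^{-n}$. Since $n>q$, with high probability every node is repaired from at most $(1+O(1/q))(n-1)\ell/r\le(1+\eps)(n-1)\ell/r$ symbols.

\subsection{MDS property}

Fix an $r$-set $E$. A point is \emph{light} if fewer than $(1+2/q)q^3$ ports of $E$ sit at it. A line of $\Lc$ is \emph{bad} if it has at least two light points. Any $a$ given points receive at least $(1+4/q)q^3a$ ports of $E$ in expectation. By Chernoff, they are all light with probability at most $e^{-qa}$. Hence, for a fixed set $V$ of points and any $a\ge\delta|V|/4$,
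\begin{equation}
\label{eq:light}
\Pr[V\text{ has at least }a\text{ light points}]\le\big((4e/\delta)e^{-q}\big)^{\lceil a\rceil}\le e^{-qa/2}.
\end{equation}

For $Y\subseteq\Lc$ put $\phi(Y)=|\Lc|\cdot\Pr[\Bc\cap Y\ne\emptyset]$.

\begin{proposition}
\label{prop:hall}
Let $\Yc$ be a family of subsets of $\Lc$ such that
\begin{equation}
\label{eq:supply}
\phi(Y)\ge q^5|Y|\quad\text{for all }Y\in\Yc,\qquad\text{and}\qquad\sum_{Y\in\Yc}e^{-\phi(Y)}\le2 .
\end{equation}
Fix a placement such that, for every $E$, every set $Y$ of more than $4\delta N$ bad lines has a subset in $\Yc$ of size at least $|Y|/4$. Then condition (ii) of Proposition~\ref{prop:pattern} holds with high probability over the bundles.
\end{proposition}

\begin{proof}
A line that is not bad carries at least $(q+2)q^3\ge s+2$ ports of $E$. So the rows of each layer on it can be matched to native symbols of $X_E$ with that layer as target.

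We match the rows on bad lines to extra symbols. By (G1), $X_E$ has at least $rwDs^{\kappa-1}\ge s^\kappa|\Lc|$ extra symbols, and $|\Lc|\ge N^2/(8q^2\Lambda)$. We claim that with high probability the following hold for every $E$.
\begin{itemize}
\item At least $s^\kappa N/(16q^2)$ extra symbols of $X_E$ have the bundle $\Lc$.
\item For each $Y'\in\Yc$ with $|Y'|\ge\delta N$, at least $s^\kappa\phi(Y')/2$ of them have a bundle that meets $Y'$.
\end{itemize}
Each threshold is at most half of the corresponding mean. The failure probabilities are at most $e^{-N}$ and $e^{-s\phi(Y')/8}\le e^{-\delta N}e^{-\phi(Y')}$ respectively. The claim follows from \eqref{eq:supply} and a union bound over the at most $e^{\delta^3N}$ sets $E$.

Now take any set of rows on bad lines, and let $Y$ be the set of their lines. There are at most $(s+2)s^\kappa|Y|\le2q^4s^\kappa|Y|$ such rows. If $|Y|\le4\delta N$, the first item provides at least that many neighbors. Otherwise the second provides at least $q^5s^\kappa|Y|/8$. Hall's theorem gives the matching.
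\end{proof}

The bundles come from the next proposition. For a set $Y$ of lines, let $\Delta(Y)$ be the largest number of them through one point.

\begin{proposition}
\label{prop:flats}
Let $U$ be a projective space over $\F_q$ with $Q\ge1/\delta$ points and $B_U$ lines. Call a set $Y$ of its lines \emph{sparse} if $1\le\Delta(Y)\le\delta Q$. There is a random flat $F_U$, possibly empty, that contains each point with probability at most $1/Q$, and there are numbers $\Phi_U(Y)\ge|Y|$ for the sparse sets $Y$, such that
\[
\Pr[F_U\text{ contains a line of }Y]\ge\Big(\frac{Q}{\Delta(Y)}\Big)^{1/8}\frac{\Phi_U(Y)}{q^3B_U}
\qquad\text{and}\qquad
\sum_{Y\text{ sparse}}e^{-16\Phi_U(Y)}\le1 .
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:flats}.
\end{proof}

Take $\Lc$ to be the set of all lines of $P$, so that $D=(N-1)/q$. Let $\Bc$ be $\Lc$ with probability $\Lambda/N$, the set of lines in $F_P$ with probability $1/3$, and empty otherwise. Then (G1) and (G2) hold. The family $\Yc$ of sparse sets satisfies \eqref{eq:supply}, because $\phi(Y)\ge q^7\Phi_P(Y)/3$ on it. By \eqref{eq:light} with $V=P$, with high probability every $E$ has at most $\delta N$ light points. Distinct bad lines through a point $v$ contain distinct light points other than $v$. So every nonempty set of bad lines is sparse, and Proposition~\ref{prop:hall} applies. Together with Proposition~\ref{prop:pattern} and \eqref{eq:ell}, this proves the first assertion of Theorem~\ref{thm:upper}.

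\section{Construction of MDS codes with sub-packetization $O_\eps(r\Lambda)$}
\label{sec:sparse}

We now assume $\Lambda\le r^{1/200}$ and keep only about a $1/\Lambda$ fraction of the lines. If $\Lambda\le1/\delta$, the second assertion of Theorem~\ref{thm:upper} follows from the first. So let $\Lambda>1/\delta$ and put $u=\Lambda/\delta$. Then $N\ge r\ge u^{100}$.

\subsection{Code construction}

Choose $Q\in[u^{20},u^{21}]$ to be the number of points in a flat of some dimension. Draw $M=\lceil N^2/(\Lambda Q^2)\rceil$ independent uniform flats of that dimension, called \emph{cells}. Let $\Lc$ consist of the lines that lie in a cell, and assign each such line to the first cell containing it. Put
\[
m=MQ/N,\qquad \eta=\delta\Lambda^{-8},\qquad h=\lceil\Lambda^8\rceil,\qquad y=\lfloor\delta N/(4Q)\rfloor .
\]
Then $m,y\ge N^{3/4}$, while $h,s^4\le N^{1/10}$. Also $m\le2N/(\Lambda Q)$ and $m/y\le16/\delta$.

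\begin{proposition}
\label{prop:cells}
With high probability the cells have the following properties.
\begin{enumerate}
\item[(i)] Each point lies in at most $2m$ cells, and any two points lie together in at most $\ln N$ cells.
\item[(ii)] Property (G1) holds with $D\le3N/(q\Lambda)$.
\item[(iii)] Let $H$ be any set of $h$ points, and take any $y$ cells that meet $H$, in the order drawn. Then at least $y/2$ of them have at most $\delta Q/2$ points in the union of the earlier ones among these $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Chernoff, the number $m_v$ of cells through $v$ is $(1\pm s^{-2})m$ for every $v$. The number of cells through two given points has mean at most $2$, so it reaches $\ln N$ with probability at most $N^{-3}$. This gives (i).

Put $p=(Q-1)/(N-1)$ and $f(a)=\frac{N-1}{q}(1-(1-p)^a)$. Given $m_v$, the degree $D_v$ has mean $f(m_v)$. It is a function of $m_v$ independent cells, each affecting it by at most $Q/q$. The function $f$ is concave and increasing, $f(0)=0$, and $N/(2q\Lambda)\le f(m)\le2N/(q\Lambda)$. Hence $D_v=(1\pm3s^{-2})f(m)$ except with probability $e^{-\Omega(m/s^4)}$. Taking $D=\min_vD_v$ gives (ii).

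For (iii), fix a point $v$ and a set $V$ with $|V|\le yQ\le\delta N/4$. Let $U$ be a uniform cell through $v$. The events that $U$ contains the various lines through $v$ are pairwise negatively correlated. So $|U\cap V\setminus\{v\}|$ has mean at most $\delta Q/4$ and variance at most $q\delta Q/4$. By Chebyshev, $|U\cap V|>\delta Q/2$ with probability at most $16q/(\delta Q)$. We expose the $y$ chosen cells one by one, each time summing over a point $v\in H$ in the cell. The probability that (iii) fails is then at most
\[
N^h\binom My2^y\Big(\frac{hQ}N\Big)^y\Big(\frac{16q}{\delta Q}\Big)^{y/2}
\le N^h\Big(\frac{8ehm}{y}\sqrt{\frac{q}{\delta Q}}\Big)^y\le N^h2^{-y}.\qedhere
\]
\end{proof}

Fix such cells. The bundle is $\Lc$ with probability $\Lambda/N$. With probability $1/3$ it consists of the lines of $\Lc$ in $F_P$. With probability $1/3$ it consists of the lines in $F_U$ for a uniformly chosen cell $U$. Otherwise it is empty. Property (G2) follows from (i). By \eqref{eq:ell} and (ii) we have $\ell\le(2/\eps)^{O(t)}r\Lambda$. The analysis of the repair is unchanged.

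\subsection{MDS property}

For $Y\subseteq\Lc$, let $Y_U$ be the set of its lines assigned to the cell $U$. Let $\Yc$ consist of the nonempty sets $Y\subseteq\Lc$ of the following two kinds.
\begin{enumerate}
\item $\Delta(Y)\le\eta N$.
\item Every $Y_U$ is empty or sparse in $U$, and some set $H$ of at most $|Y|/(\eta N)$ points meets all lines of $Y$.
\end{enumerate}
We check \eqref{eq:supply}. We have $|\Lc|\ge N^2/(8q^2\Lambda)$, $B_P\le N^2/q^2$ and $MB_U\le2N^2/(q^2\Lambda)$. So Proposition~\ref{prop:flats} gives $\phi(Y)\ge q^6\Phi_P(Y)$ for the first kind, and these sets contribute at most $1$ to the sum. For the second kind it gives $\phi(Y)\ge q^6\sum_U\Phi_U(Y_U)$, where $\Phi_U(\emptyset)=0$. Fix $|Y|=a$. There are at most $(N+1)^{a/(\eta N)}\le2^a$ choices of $H$, and at most $2m|H|\le a$ cells meet $H$. For fixed $H$, the sum of $\prod_Ue^{-16\Phi_U(Y_U)}$ is therefore at most $2^a$. As $\phi(Y)\ge3a+16\sum_U\Phi_U(Y_U)$, the second kind contributes at most $\sum_{a\ge1}4^ae^{-3a}\le1$.

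Given $E$, call a cell \emph{crowded} if it has more than $\delta Q$ light points. Call a point \emph{heavy} if it lies in more than $\eta N/Q$ crowded cells. We claim that, with high probability over the placement, for every $E$ there are at most $2y$ incidences between heavy points and crowded cells.

Suppose not. Since $h\eta N/Q\ge2y$, some set $H$ of $h$ points has at least $2y$ incidences with crowded cells. By (i), at least $2y-h^2\ln N\ge y$ crowded cells meet $H$. By (iii), the union of $y$ of them has at least $\delta yQ/4\ge\delta^2N/32$ light points, out of at most $yQ$. For a fixed choice of $E$, $H$ and the cells, \eqref{eq:light} bounds the probability of this by $e^{-q\delta^2N/64}$. There are at most $\binom nrN^h2^{2mh}\le e^{3\delta^3N}$ choices, which proves the claim.

Now let $Y$ be a set of more than $4\delta N$ bad lines. Discard the lines that are assigned to a crowded cell and pass through a heavy point. There are at most $2yQ\le\delta N$ of them. The remaining lines assigned to crowded cells form a set with $\Delta\le\eta N$. Among the lines assigned to the other cells, repeatedly pick a point on more than $\eta N$ remaining lines and set those lines aside. What is left has $\Delta\le\eta N$. What was set aside is empty or of the second kind, since a cell that is not crowded contains at most $\delta Q$ bad lines through any point. One of these three parts has at least $|Y|/4$ lines. Proposition~\ref{prop:hall} applies, and the proof of Theorem~\ref{thm:upper} is complete.

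\section{Necessary sub-packetization level}
\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. It does not use the notation of Sections~\ref{sec:construction} and~\ref{sec:sparse}. Fix a code that is $(1+\eps)$-repairable by transfer, and put
\[
\beta=\ell/r,\qquad A_i=S_i\cup X_i,\qquad \beta_{ij}=|S_i\cap X_j| .
\]
For a set $I$ of nodes, the \emph{type} of a symbol $x$ is $\tau_I(x)=\{i\in I:x\in A_i\}$. We show that, if $\beta$ is small, the type of a symbol outside $X_I$ gives information about its owner. We then show in two ways that the MDS property forbids this.

Let $\gamma>0$ be a small absolute constant, let $t_0$ be large in terms of $\gamma$, and put
\[
\theta=\lfloor\gamma^2t\rfloor,\qquad T=\lceil\theta/\gamma\rceil .
\]
Thus $\eps\theta\le\gamma^2$, $\theta r/n\le\gamma^2$ and $\eps T\le2\gamma$, and $\theta$ is as large as we wish. Implied constants do not depend on $\gamma$. For a measure $b$ on symbols, $b(f)$ denotes $\sum_xb(x)f(x)$, and $b(\tau)$ denotes the mass of the symbols of type $\tau$.

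\subsection{The redundancy function}

For $A\subseteq X$, let $\rho(A)$ be $|A|$ minus the entropy, in base $|\B|$, of a uniform codeword restricted to $A$. The function $\rho$ is supermodular, and adding a symbol increases it by an amount in $[0,1]$. It vanishes on the symbols of any $k$ nodes, and $\rho(X)=r\ell$. This and the repair property give
\begin{equation}
\label{eq:rho}
\rho(A)\le|A\cap X_E|\quad\text{for every $r$-set }E,\qquad\qquad\rho(A_i)=\rho(S_i)+\ell .
\end{equation}
In particular, $\sum_j(\beta_{ij}-\beta)\ge0$ over any set of at least $r$ nodes $j\ne i$. The sum over all $j\ne i$ is at most $\eps(n-1)\beta$, and by Markov's inequality at least $r$ of them have $\beta_{ij}\le2\beta$. Hence
\begin{equation}
\label{eq:over}
|S_i|\ge(n-1)\beta,\qquad\qquad\sum_{j:\,\beta_{ij}>2\beta}\beta_{ij}\le2\eps(n-1)\beta .
\end{equation}

For a set $J$ of at least $r$ nodes and $A\subseteq X_J$, put $\rho_J(A)=\rho(A\cup(X\setminus X_J))$. A \emph{base} on $X_J$ is a measure $b$ of mass $r\ell$ with $b(A)\ge\rho_J(A)$ for all $A$. By \eqref{eq:rho}, the counting measure of $X_E$ is a base for each $r$-set $E\subseteq J$. For $f:X_J\to\R$, let $W_J(f)$ be the minimum of $b(f)$ over all bases.

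List $X_J$ in nonincreasing order of $f$, and give each symbol the increment of $\rho_J$ along this list. By supermodularity this is a base, the \emph{greedy base} for $f$. Its weights lie in $[0,1]$, and it agrees with $\rho_J$ on initial segments. So it attains the minimum, and $W_J(f)=\int_0^\infty\rho_J(\{f>a\})\,da$ for $f\ge0$. This is the Lov\'asz extension~\cite{Lovasz}. The two descriptions show that $W_J$ is Lipschitz and superadditive, and that
\begin{equation}
\label{eq:W}
W_J(f+a)=W_J(f)+ar\ell\quad(a\in\R),\qquad W_J(f\vee f')+W_J(f\wedge f')\ge W_J(f)+W_J(f'),
\end{equation}
where $\vee$ and $\wedge$ denote the pointwise maximum and minimum.

\subsection{The owner is a typical member of the type}

Fix $I$ with $|I|\le n-r$, and put $z(x)=|\tau_I(x)|$. Let $\nu$ be the uniform measure of mass $r\ell$ on $X\setminus X_I$. It is a base on $X$, being an average of bases. For $i\in I$ and $j\notin I$ we use three more measures: $\nu_i$ is the restriction of $\nu$ to $A_i$, $\omega_i$ is the counting measure of $X_i$, and $\omega_{ij}$ is $r$ times the counting measure of $S_i\cap X_j$. Put $e_i=\nu(A_i)-\ell$, so that $e_i\ge\rho(S_i)\ge0$. A \emph{coloring} is a function $\chi:2^I\to\{0,1\}$, regarded as a function of symbols through their types. Put $f_\chi=(z+\chi)\wedge T$.

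\begin{proposition}
\label{prop:local}
There are numbers $\Delta_i\ge0$ with $\sum_{i\in I}\Delta_i\le8T\sum_{i\in I}e_i$ such that, for all $i\in I$, all colorings $\chi$ and all $r$-sets $E$ disjoint from $I$,
\begin{align}
\nu_i(f_\chi)&\le\omega_i(f_\chi)+Te_i+\Delta_i,\label{eq:own}\\
\nu_i(f_\chi)&\le\frac1r\sum_{j\in E}\omega_{ij}(f_\chi)+\Delta_i.\label{eq:help}
\end{align}
\end{proposition}

\begin{proof}
The set function $\mu=\nu-\rho$ is nonnegative and submodular. Put $\hat\mu(f)=\nu(f)-W_{[n]}(f)$. For $f$ with nonnegative integer values, this equals $\sum_{a\ge1}\mu(\{f\ge a\})$. Let $M=\sum_{i\in I}\mu(A_i)$, so that $M\le\sum_ie_i$.

We first show that a uniformly random coloring satisfies
\begin{equation}
\label{eq:razborov}
\E\,\hat\mu(z+\chi)\le M .
\end{equation}
Keep $\nu$ fixed, and add the nodes of $I$ to the definition of the type one at a time. Initially $z+\chi$ is constant, and $\hat\mu$ vanishes on it. Let $F,F'$ be independent copies of $z+\chi$ before $i$ is added. As $|F-F'|\le1$, the function $(F+2\cdot\one_{A_i})\wedge(F'+1)$ equals $F$ off $A_i$ and $F'+1$ on $A_i$. Likewise $\big((F+2\cdot\one_{A_i})\vee(F'+1)\big)-1$ equals $F'$ off $A_i$ and $F+1$ on $A_i$. Both are distributed as $z+\chi$ after $i$ is added. By \eqref{eq:W} and the superadditivity of $W_{[n]}$, their values of $\hat\mu$ sum to at most $\hat\mu(F)+\hat\mu(F')+2\mu(A_i)$. This proves \eqref{eq:razborov}.

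Next fix $\chi$, let $G_a=\{z+\chi\ge a\}$, and let $b$ be the greedy base for $2z+\chi$. It agrees with $\rho$ on every $G_a$ and on every set $\{z\ge a\}$. Since $b-\rho$ is nonnegative and submodular, $(b-\rho)(A_i\cap G_a)\le(b-\rho)(A_i)$. Therefore, for $1\le a\le T$,
\begin{align*}
\sum_{i\in I}(b-\rho)(A_i\cap G_a)&\le M-\hat\mu(z),\\
\sum_{i\in I}(\nu-b)(A_i\cap G_a)&=(a-1)\mu(G_a)+\sum_{a'\ge a}\mu(\{z\ge a'\})\le T\mu(G_a)+\hat\mu(z).
\end{align*}
Put $\mu_i(\chi)=\sum_{a=1}^T\mu(A_i\cap G_a)$. Adding the two lines, summing over $a$ and using \eqref{eq:razborov} gives $\sum_i\E\mu_i(\chi)\le2TM$.

The function $\mu_i$ is nonnegative and submodular on colorings, so it is subadditive under both $\wedge$ and $\vee$. Any fixed $\chi$ equals $(\chi_1\wedge(1-\chi_2))\vee((1-\chi_1)\wedge\chi_2)$, where $\chi_1$ is uniform and $\chi_2=\chi\oplus\chi_1$ is uniform as well. So every value of $\mu_i$ is at most $\Delta_i:=4\E\mu_i$. In other words,
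\[
\nu_i(f_\chi)\le\sum_{a=1}^T\rho(A_i\cap G_a)+\Delta_i .
\]
For $B\subseteq A_i$ we have $\rho(B)\le|B\cap X_i|+\rho(S_i)$ and $\rho(B)\le|B\cap X_E|$. These give \eqref{eq:own} and \eqref{eq:help}.
\end{proof}

If $I$ is a uniform set of a given size and $i$ is uniform in $I$, then the bound on $|S_i|$ gives
\begin{equation}
\label{eq:errors}
\E\,e_i\le\eps\ell,\qquad\text{and hence}\qquad\E[Te_i+\Delta_i]=O(\gamma)\ell .
\end{equation}

\begin{proposition}
\label{prop:owner}
(i) Let $I$ be a uniform set of $\theta r$ nodes. Let $x$ be uniform in $X_I$, with owner $j$ and type $\tau$, and let $j^*$ be uniform in $\tau$. The laws of $(I,\tau,j)$ and $(I,\tau,j^*)$ are at total variation distance $O(\gamma)$.

(ii) Let $x$ be uniform in $X$. Let $I$ be a uniform set of nodes other than its owner, of a given size in $[(1-2\gamma)\theta r,\theta r]$. Then $0.6\,\theta\le|\tau_I(x)|\le1.4\,\theta$ with probability $1-O(1/\theta)$.
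\end{proposition}

\begin{proof}
Put $y(x)=\frac r{n-1}|\{i:x\in S_i\}|$. For uniform $x\in X$ we have $1\le\E y\le1+\eps$. Let $I$ be as in (i), let $i$ be uniform in $I$, and put $\theta_1=\theta-1/r$. Then
\[
\E\,\omega_i(z)\le\ell\big(1+(1+\eps)\theta_1\big).
\]
To average against $\nu_i$, choose $x$ first and then choose $I$ avoiding its owner. The event $x\in S_i$ has probability $y/r$. Given $x$ and this event, $z-1$ is hypergeometric, with mean $\zeta\ge\theta_1y-2\gamma^2$ and variance at most $\zeta$. Scaling it down if necessary gives a variable $z'\le z-1$ with mean $\zeta'=\zeta\wedge2\theta_1$ and variance at most $2\theta$. Apply the inequality $(z'-a)_+\le(z'-\zeta')^2/(4(a-\zeta'))$ with $a=T-2$. It gives $\E[z'\wedge(T-2)]\ge\zeta'-O(\gamma)$. Thus
\[
\E\,\nu_i\big(z\wedge(T-1)\big)\ge\ell\,\E\big[y\big(1-O(\gamma)+\theta_1(y\wedge2)\big)\big]\ge\ell\big(1+\theta_1+\theta_1V-O(\gamma)\big),
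\]
where $V=\E[(y-1)^2\wedge1]$. The last step uses $y\,(y\wedge2)=2y-1+\big((y-1)^2\wedge1\big)$.

Since $\big(z\wedge(T-1)\big)+\chi\le f_\chi\le z+\chi$, inequalities \eqref{eq:own} and \eqref{eq:errors} now give
\[
\E\max_\chi(\nu_i-\omega_i)(\chi)+\theta_1V\ell=O(\gamma)\ell .
\]
Both terms are nonnegative. So $|y-1|\le0.1$ with probability $1-O(1/\theta)$, and (ii) follows by Chebyshev.

The mass of $\nu_i$ is at least that of $\omega_i$. So the first term also gives $\E\sum_\tau|\nu_i(\tau)-\omega_i(\tau)|=O(\gamma)\ell$. Given $I$, the law of $(\tau,j)$ is $\omega_j(\tau)/(|I|\ell)$. On average it is within $O(\gamma)$ of the measure $\nu(\tau)\one_{j\in\tau}/(|I|\ell)$. That measure is invariant under resampling $j$ uniformly from $\tau$, which proves (i).
\end{proof}

\subsection{Predicting the owner when $\beta$ is small}

The next proposition gives a stable way of guessing a missing element of a set from a small family.

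\begin{proposition}
\label{prop:prox}
Let $\Fc$ be a nonempty family of subsets of a finite set $U$, and let $\lambda>0$. There is a $1$-Lipschitz map $p:\R^U\to[0,1]^U$ such that, for all $h\in\R^U$, $j\in U$ and $\tau\in\Fc$,
\begin{equation}
\label{eq:prox}
p_j(h-\one_{\{j\}})\ge e^{-\lambda}p_j(h),\qquad\|h-p(h)\|^2\le\|h-\one_\tau\|^2+2\lambda^{-1}\ln|\Fc| .
\end{equation}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:prox}.
\end{proof}

For the rest of the section, let $I^+$ be a uniform set of $\theta r$ nodes. Let $I'$ be a uniform subset of $I^+$ of size $\lceil\gamma\theta\rceil r$, and let $I=I^+\setminus I'$.

\begin{proposition}
\label{prop:predict}
Suppose that $\frac1{20}\ln2\le\lambda\le\frac12\ln r$ and $\ln\beta\le\gamma\lambda\theta$. Then there is a map $\psi:2^{I^+}\to[0,1]^{I^+}$, depending on $I^+$, with $\|\psi(\sigma)-\psi(\sigma')\|^2=O(e^{2\lambda})|\sigma\triangle\sigma'|$ and
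\begin{equation}
\label{eq:adv}
\E\big[\psi_j(\tau_I(x))-\psi_{j'}(\tau_I(x))\big]\ge0.4 .
\end{equation}
The expectation is over $I^+$, $I'$, a uniform pair of distinct nodes $j,j'\in I'$, and a uniform $x\in X_j$.
\end{proposition}

\begin{proof}
\emph{The map.} For distinct $a,b\in I^+$, let $\Fc_{ab}$ consist of $\emptyset$ and, if $\beta_{ba}\le2\beta$, the $I^+$-types of the symbols in $X_a\cap S_b$. Then $\lambda^{-1}\ln|\Fc_{ab}|=O(\gamma\theta)$. Let $p^{ab}$ be the map that Proposition~\ref{prop:prox} gives for $\Fc_{ab}$. Call $\sigma\subseteq I^+$ \emph{regular} if $\theta/2\le|\sigma|\le3\theta/2$. For regular $\sigma$, let $\bar p(\sigma)$ be the average of $p^{ab}(\one_\sigma)$ over ordered pairs of distinct $a,b\in\sigma$.

By \eqref{eq:prox} with $\tau=\emptyset$, we have $\|p^{ab}(\one_\sigma)\|=O(\sqrt\theta)$ for all $a,b$ and all regular $\sigma$. If two regular sets differ in $d$ elements, the uniform distributions on their pairs are at total variation distance $O(d/\theta)$. Hence
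\begin{equation}
\label{eq:lip}
\|\bar p(\sigma)-\bar p(\sigma')\|\le\sqrt d+O(d/\sqrt\theta)=O(\sqrt d).
\end{equation}
Identify sets with their indicator vectors, and extend $\bar p$ to all sets by Kirszbraun's theorem. Let $\psi$ be $2e^\lambda\bar p$ with each coordinate clipped to $[0,1]$.

\emph{The map nearly recovers the type.} Put $\tau=\tau_{I^+}(x)$, $\sigma=\tau\setminus I'=\tau_I(x)$ and $\sigma^+=\sigma\cup\{j\}$. Let $\Rc$ be the event that $\sigma$ and $\tau$ are regular. By Proposition~\ref{prop:owner}(ii), $\Rc$ fails with probability $O(1/\theta)$. Also $\E|\tau\setminus\sigma|=O(\gamma\theta)$.

For $b\in\tau\setminus\{j\}$ we have $\tau\in\Fc_{jb}$ unless $\beta_{bj}>2\beta$. By \eqref{eq:over}, the expected number of these exceptional $b$ is at most $2\eps\theta$. Now replace $j$ by a uniform element of $\tau$, using Proposition~\ref{prop:owner}(i) for $I^+$. The probability that $\tau$ is regular and a uniform ordered pair $a,b$ from $\tau$ has $\tau\notin\Fc_{ab}$ is thus at most $4\eps+O(\gamma)=O(\gamma)$. For regular $\tau$, the quantity $\|p^{ab}(\one_\tau)-\one_\tau\|^2$ is $O(\gamma\theta)$ if $\tau\in\Fc_{ab}$, and $O(\theta)$ in any case. By convexity and \eqref{eq:lip},
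\begin{equation}
\label{eq:fit}
\E\big[\one_\Rc\,\|\bar p(\alpha)-\one_\tau\|^2\big]=O(\gamma\theta)\qquad\text{for each of }\alpha=\tau,\ \sigma,\ \sigma^+ .
\end{equation}

\emph{The coordinate $j$.} Given $(I^+,\tau,j)$, the set $I'$ is uniform subject to containing $j$. Modify the experiment by resampling $j$ from $\tau$ before drawing $I'$. This changes the law of $(I^+,\tau,j,I')$ by $O(\gamma)$. It preserves \eqref{eq:fit}, whose integrand is $O(\theta)$. In the modified experiment, by symmetry, $j$ is uniform in $\sigma^+$ given $(I^+,\tau,\sigma^+)$, and these data determine $\Rc$. So \eqref{eq:fit} gives $\Pr[\Rc,\ \bar p_j(\sigma^+)<3/4]=O(\gamma)$. The same bound then holds in the original experiment.

On $\Rc$, at most a $4/\theta$ fraction of the pairs in $\sigma^+$ contain $j$. So \eqref{eq:prox} gives $\bar p_j(\sigma)\ge e^{-\lambda}(\bar p_j(\sigma^+)-4/\theta)$. Therefore $\psi_j(\sigma)=1$ with probability $1-O(\gamma)$.

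\emph{The coordinate $j'$.} We have $\Pr[j'\in\tau]\le(1+\eps)/r\le(1+\eps)/2$. Given $(I^+,x,\sigma)$, all nodes of $I^+\setminus\tau$ are equally likely to be $j'$. On $\Rc$ there are at least $\theta r/4$ of them. So \eqref{eq:fit} gives $\E[\one_\Rc\one_{j'\notin\tau}\,\bar p_{j'}(\sigma)^2]=O(\gamma/r)$. As $e^\lambda\le\sqrt r$, we get $\E\psi_{j'}(\sigma)\le1/2+O(\sqrt\gamma)$. This proves \eqref{eq:adv}.
\end{proof}

\subsection{Dependence on $\eps$: proof of Theorem~\ref{thm:lower}(a)}

We use the following form of the Gaussian comparison inequality.

\begin{proposition}
\label{prop:gauss}
Let $f^0,f^1$ be Gaussian vectors indexed by $X_J$, with the same mean. Suppose that $\mathrm{Var}(f^0(x)-f^0(x'))\le\mathrm{Var}(f^1(x)-f^1(x'))$ for all $x,x'$. Then $\E W_J(f^1)\le\E W_J(f^0)$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:gauss}.
\end{proof}

Let $2\le K\le\lceil\gamma\theta\rceil$ be an integer, and let $J$ be a uniform subset of $I'$ of size $Kr$. Suppose that for every outcome we have a map $g:X_J\to\R^J$ with
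\begin{equation}
\label{eq:L}
\|g(x)-g(x')\|^2\le L\,|\tau_I(x)\triangle\tau_I(x')| ,
\end{equation}
for a fixed $L>0$. Let $\mathrm{adv}(g)$ be the average of $g_j(x)-g_{j'}(x)$ over distinct $j,j'\in J$ and $x\in X_j$. We claim that
\begin{equation}
\label{eq:key}
\E\,\mathrm{adv}(g)\le O\Big(\eps\theta\sqrt{L\,\ln(K/\eps)/\ln K}\Big).
\end{equation}

To prove this, fix the sets. Let $\xi_i$, for $i\in I\cup J$, be independent standard Gaussians, and let $\Gamma=\sqrt{2\ln(K/\eps)}$. On $X_J$ define
\[
f^1=\sum_{i\in I}(\Gamma+\xi_i)\one_{S_i},\qquad f^0=\Gamma\sum_{i\in I}\one_{S_i}+L^{-1/2}\sum_{j\in J}\xi_jg_j .
\]
By \eqref{eq:L}, Proposition~\ref{prop:gauss} applies. Put $Z=\frac1K\sum_{i\in I}|S_i\cap X_J|$. Since $\rho_J(S_i\cap X_J)\ge\rho(A_i)$, the greedy base $b$ for $f^1$ satisfies $\ell\le b(S_i\cap X_J)\le|S_i\cap X_J|$. The negative part of $\Gamma+\xi_i$ has mean at most $e^{-\Gamma^2/2}=\eps/K$. Hence
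\[
\E W_J(f^1)\ge\Gamma|I|\ell-\eps Z .
\]

For $f^0$ we use the counting measure of $X_E$, where $E$ consists of the $r$ nodes $j\in J$ with the smallest $\xi_j$. Put $a=-\E[\xi_j\mid j\in E]$. Splitting $J$ into $r$ groups of size $K$ shows that $a$ is at least the expected maximum of $K$ standard Gaussians. Thus $a=\Omega(\sqrt{\ln K})$. We have $\E[\xi_j\one_{j\in E}]=-a/K$. Since $|E|$ is constant, symmetry gives $\E[\xi_{j'}\one_{j\in E}]=a/(K(|J|-1))$ for $j'\ne j$. Hence
\[
\E W_J(f^0)\le\Gamma Z-L^{-1/2}a\,r\ell\,\mathrm{adv}(g).
\]
It follows that $L^{-1/2}a\,r\ell\,\mathrm{adv}(g)\le\Gamma(Z-|I|\ell)+\eps Z$. Over the random sets, $\E Z\le(1+\eps)|I|\ell$, and $|I|\le\theta r$. This proves \eqref{eq:key}.

Now let $\lambda=\frac1{20}\ln\min\{r,1/\eps\}$ and suppose that $\ln\beta\le\gamma\lambda\theta$. Take $\psi$ from Proposition~\ref{prop:predict}, and let $\psi_J$ denote its coordinates in $J$.

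\medskip
\noindent\emph{Case 1: $\theta\le\eps^{-1/2}$.} Take $K=2$, $g(x)=\psi_J(\tau_I(x))$ and $L=O(\eps^{-1/10})$. The right side of \eqref{eq:key} tends to $0$ with $\eps$. For large $t_0$ this contradicts \eqref{eq:adv}.

\medskip
\noindent\emph{Case 2: $\theta>\eps^{-1/2}$.} Take $K=\lceil\theta^{1/5}\rceil$. We show that restricting to the few coordinates in $J$ makes $L$ a constant. Call $\sigma\subseteq I$ \emph{stable} if $\|\psi_J(\sigma)-\psi_J(\sigma')\|^2\le5|\sigma\setminus\sigma'|$ for all $\sigma'\subseteq\sigma$.

Let $x$ be uniform in $X_J$, with owner $j$. Condition on $I^+$, $I'$ and $x$, and suppose that $\sigma=\tau_I(x)$ is regular. The set $J\setminus\{j\}$ is uniform in $I'\setminus\{j\}$. Fix $\sigma'\subseteq\sigma$ with $|\sigma\setminus\sigma'|=d\ge1$. Since $e^{2\lambda}\le\theta^{1/5}$, the sum of $(\psi_i(\sigma)-\psi_i(\sigma'))^2$ over $i\in J\setminus\{j\}$ has mean at most $O(\theta^{1/5})dK/(\gamma\theta)\le d\theta^{-1/2}$. By Chernoff, it reaches $4d$ with probability at most $\theta^{-2d}$. The coordinate $j$ adds at most $1$. There are at most $(3\theta/2)^d$ choices of $\sigma'$. Summing over $d$ and using Proposition~\ref{prop:owner}(ii), we find that $\tau_I(x)$ is stable with probability $1-O(1/\theta)$.

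Comparing two stable sets with their intersection gives $\|\psi_J(\sigma)-\psi_J(\sigma')\|^2\le10|\sigma\triangle\sigma'|$. Extend $\psi_J$ from the stable sets by Kirszbraun's theorem, and clip it to $[0,1]^J$. The resulting map $g$ satisfies \eqref{eq:L} with $L=10$, and $\E\,\mathrm{adv}(g)\ge0.4-O(1/\theta)$. On the other hand $\ln(K/\eps)=O(\ln K)$, so \eqref{eq:key} gives $\E\,\mathrm{adv}(g)\le O(\gamma^2)$. This is a contradiction.

\medskip
Thus $\beta>\min\{r,1/\eps\}^{\gamma\theta/20}$, which proves (a).

\subsection{Dependence on the length: proof of Theorem~\ref{thm:lower}(b)}

Let $\lambda=\frac12\ln r$. Suppose that $\ln\beta\le\gamma\lambda\theta$ and $2^{\beta/\gamma}\le\sqrt{n/r}$. We show that most nodes outside $I$ have nearly the same distribution of $I$-types.

Fix $I$ and $i\in I$. For $j\notin I$ put
\[
u_j(\chi)=(\omega_{ij}-\nu_i)(f_\chi)+\Delta_i,\qquad d_{ij}=\sum_{|\tau|<T}\big(\nu_i(\tau)-\omega_{ij}(\tau)\big)_+ .
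\]
By \eqref{eq:help}, the sum of $u_j(\chi)$ over any set of at least $r$ nodes is nonnegative. In particular, for each $\chi$, fewer than $r$ nodes have $u_j(\chi)<0$. Since $\nu_i$ is the average of the $\omega_{ij}$, the average of $u_j(0)$ is $\Delta_i$. Note also that $u_j(\chi)=u_j(0)-(\nu_i-\omega_{ij})(\chi\one_{z<T})$.

Suppose that $\beta_{ij}\le\beta/\gamma$ and $d_{ij}>2u_j(0)$, and draw $\chi$ uniformly. At most $\beta/\gamma$ types have $\omega_{ij}(\tau)>0$. With probability at least $2^{-\beta/\gamma}$, the coloring equals the indicator of $\nu_i(\tau)>\omega_{ij}(\tau)$ on all of them. Independently, with probability at least $1/2$, it equals $1$ on at least half of the $\nu_i$-mass of the other types of size less than $T$. If both events occur, then $u_j(\chi)\le u_j(0)-d_{ij}/2<0$. Hence there are at most $2r\cdot2^{\beta/\gamma}\le2\sqrt{nr}\le\gamma n$ such nodes $j$.

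At most $2\gamma n$ nodes have $\beta_{ij}>\beta/\gamma$. Put the nodes of both kinds into a set $Z\subseteq[n]\setminus I$ with $r\le|Z|\le4\gamma n$. Outside $Z$ we have $d_{ij}\le2u_j(0)$. Inside $Z$ we have $d_{ij}\le\ell+e_i$ and $\sum_{j\in Z}u_j(0)\ge0$. So the average of $d_{ij}$ over $j\notin I$ is at most $2\Delta_i+O(\gamma)(\ell+e_i)$.

Let $\pi_j$ be the distribution of the $I$-type of a uniform symbol of $X_j$, and let $\pi$ be its average over $j\notin I$. Then
\[
\sum_{i\in I}d_{ij}=r\ell\sum_{|\tau|<T}|\tau|\,\big(\pi(\tau)-\pi_j(\tau)\big)_+ .
\]
By \eqref{eq:errors}, the expectation of the left side over $I$ and a uniform $j\notin I$ is $O(\gamma)\theta r\ell$. By Proposition~\ref{prop:owner}(ii), the types that are not regular have expected $\pi$-mass $O(1/\theta)$. So the expected total variation distance between $\pi_j$ and $\pi$ is $O(\gamma)$.

Exchanging $j$ and $j'$ in its second term, the left side of \eqref{eq:adv} equals $\E[\pi_j(\psi_j)-\pi_{j'}(\psi_j)]$. Given $I$, each of $j$ and $j'$ is uniform outside $I$. So this quantity is $O(\gamma)$, contradicting Proposition~\ref{prop:predict}. Therefore $\beta>r^{\gamma\theta/2}$ or $\beta>\frac\gamma2\log_2(n/r)$. This completes the proof of Theorem~\ref{thm:lower}.

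\section{Conclusion and future directions}
\label{sec:conclusion}

We have determined the sub-packetization level of near-optimal repair by transfer up to a constant factor in $\log(\ell/r)$. For fixed small $\eps$, rate at least $1/2$ and $\Lambda\le r^{1/200}$, we have determined it up to a constant factor. The following questions are not settled here.
\begin{itemize}
\item \textbf{Helpers that compute.} Theorem~\ref{thm:upper} bounds the sub-packetization of general repair as well, but Theorem~\ref{thm:lower} uses that helpers send stored symbols. We do not know whether general linear repair also needs $\ell$ exponential in $t$.
\item \textbf{Explicit codes and constants.} Our codes are probabilistic and use large fields. Their constants are far too large for practice. The constants in the exponents of Theorems~\ref{thm:upper} and~\ref{thm:lower} do not match.
\item \textbf{Extremely long codes.} For fixed $\eps$ and $r^{1/200}<\Lambda<r^{ct}$, our bounds leave $\ell^*/r$ between the orders $\Lambda$ and $\Lambda^2$.
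\end{itemize}

\appendix

\section{Proof of Proposition~\ref{prop:flats}}
\label{app:flats}

For each $2\le a\le\dim U$, let $F_U$ be a uniform flat of dimension $a$ with probability $q^{-3a/2}$. Otherwise let it be empty. An $a$-flat has $Q_a\le2q^a$ points and at least $q^{2a-2}$ lines. So $\E|F_U|\le1$, and by symmetry each point lies in $F_U$ with probability at most $1/Q$.

Let $Y$ be sparse. Repeatedly take a point on the largest number of remaining lines of $Y$, breaking ties in a fixed order. Assign those lines to the point and remove them. Let $d_v\le\Delta(Y)$ be the number of lines assigned to $v$, and put
\[
\Phi_U(Y)=\sum_{v:\,d_v>0}d_v(Q/d_v)^{1/8}\ge|Y| .
\]

Let $Y_a$ consist of the lines assigned to points with $d_v\le Q/q^{2a+1}$. The greedy rule gives $\Delta(Y_a)\le Q/q^{2a+1}$. Condition on a uniform $a$-flat containing a line $L$. It contains another given line that meets $L$ with probability at most $Q_a/Q$. It contains a given line disjoint from $L$ with probability at most $(Q_a/Q)^2$. The expected number of other lines of $Y_a$ in the flat is thus at most
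\[
(q+1)\Delta(Y_a)\frac{Q_a}Q+Q\Delta(Y_a)\frac{Q_a^2}{Q^2}\le\frac8q\le1 .
\]
By Bonferroni's inequality, a uniform $a$-flat contains a line of $Y_a$ with probability at least $q^{2a-2}|Y_a|/(2B_U)$. For each $v$ with $d_v>0$, the largest $a$ with $q^{2a+1}\le Q/d_v$ satisfies $2\le a\le\dim U$ and $q^{a/2}\ge q^{-3/4}(Q/d_v)^{1/4}$. Therefore
\[
B_U\Pr[F_U\text{ contains a line of }Y]\ge\frac12\sum_aq^{a/2-2}|Y_a|\ge q^{-3}\sum_{v:\,d_v>0}d_v(Q/d_v)^{1/4}.
\]
This implies the first inequality.

The set $Y$ is determined by the lines assigned to each point. There are at most $(eQ/d)^d\le\exp(8d(Q/d)^{1/8})$ ways to assign $d\ge1$ lines to a point, and $d(Q/d)^{1/8}\ge Q^{1/8}$. Since $Q$ is large,
\[
\sum_{Y\text{ sparse}}e^{-16\Phi_U(Y)}\le\big(1+Qe^{-8Q^{1/8}}\big)^Q-1\le1 .
\]
This completes the proof. \qed

\section{Proof of Proposition~\ref{prop:prox}}
\label{app:prox}

The function $K(a)=\lambda^{-1}\ln\sum_{\tau\in\Fc}e^{\lambda\langle a,\one_\tau\rangle}$ is smooth and convex. Let $a=a(h)$ minimize $K(a)+\frac12\|h-a\|^2$, and put $p(h)=h-a=\nabla K(a)$. This is the mean of $\one_\tau$ under the distribution proportional to $e^{\lambda\langle a,\one_\tau\rangle}$, so it lies in $[0,1]^U$. The Hessian $\Sigma$ of $K$ at $a$ is $\lambda$ times the covariance matrix of that distribution. Thus $\Sigma_{jj}\le\lambda p_j$.

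By the inverse function theorem, the Jacobian of $p$ is $\Sigma(\mathrm{Id}+\Sigma)^{-1}$. This matrix is positive semidefinite, and it is at most both $\mathrm{Id}$ and $\Sigma$. Hence $p$ is $1$-Lipschitz and $\partial p_j/\partial h_j\le\lambda p_j$. Integrating gives the first inequality in \eqref{eq:prox}.

For $\tau\in\Fc$, the definition and convexity of $K$ give $\langle a,\one_\tau\rangle\le K(a)\le K(0)+\langle a,p\rangle$. So
\[
\|h-\one_\tau\|^2\ge\|a\|^2-2\langle a,\one_\tau-p\rangle\ge\|h-p\|^2-2\lambda^{-1}\ln|\Fc| ,
\]
which is the second inequality. \qed

\section{Proof of Proposition~\ref{prop:gauss}}
\label{app:gauss}

Let $W$ be the convolution of $W_J$ with a narrow Gaussian density. It is smooth, it satisfies \eqref{eq:W}, and it approximates $W_J$ uniformly. So it suffices to treat $W$. By \eqref{eq:W}, the Hessian of $W$ has zero row sums and nonnegative off-diagonal entries.

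Take $f^0$ and $f^1$ independent, with common mean $\bar f$ and covariance matrices $\Sigma^0$ and $\Sigma^1$. Write $v^i_{xx'}=\mathrm{Var}(f^i(x)-f^i(x'))$. For $0<u<1$ put $f^u=\bar f+\sqrt{1-u}\,(f^0-\bar f)+\sqrt u\,(f^1-\bar f)$. Gaussian integration by parts and the zero row sums give
\begin{align*}
\frac{d}{du}\E W(f^u)&=\frac12\sum_{x,x'}(\Sigma^1-\Sigma^0)_{xx'}\,\E\,\partial_x\partial_{x'}W(f^u)\\
&=-\frac14\sum_{x\ne x'}(v^1_{xx'}-v^0_{xx'})\,\E\,\partial_x\partial_{x'}W(f^u)\le0 .
\end{align*}
Integrating over $u$ proves the proposition. \qed

\end{document}
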